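\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Moduli of minimal immersions]{Moduli of minimal immersions\\
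for the projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Given a compact symmetric space $P$ of rank one and an integer
$k\geq 0$, we write $V_k$ for the $k$-th eigenspace of the Laplacian of
$P$. The coordinates of a homothetic minimal immersion of $P$ into a
unit sphere all lie in a single $V_k$ with $k\geq1$ \cite{Ta}, and we
call $k$ the \emph{level} of the immersion. The immersion is
\emph{full} if its coordinates are linearly independent. The full
immersions of level $k$, taken up to isometries of the sphere, form the
\emph{moduli space} $\cM_k$. A suitably scaled orthonormal basis of
$V_k$ gives one point of $\cM_k$, the \emph{standard immersion}. We
call it \emph{rigid} if there is no other point.

The study of $\cM_k$ began with do Carmo and Wallach \cite{dCW},
\cite{Wa}. They showed that it is a convex body in a representation of
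the isometry group. When $P$ is a sphere they found a large summand of
this representation and conjectured that there is nothing else. Toth
\cite{To1} proved the conjecture.

The same problem for the complex, quaternionic and Cayley projective
spaces has remained open. Urakawa \cite{Ur} obtained lower bounds for
$\dim\cM_k$. Toth \cite{To2} then showed that the natural extension of
the do Carmo--Wallach conjecture fails for these spaces.

In this paper we determine the representation, and hence $\dim\cM_k$,
for all of these spaces and all $k$. As a consequence we list the rigid
standard immersions. The list depends on the space: at level $3$, the
standard immersion of $\C P^2$ is rigid, while those of $\HH P^2$ and
$\OO P^2$ are not.

The proof moves the problem to the noncompact dual of $P$. There the
highest weight vectors of $S^2V_k$ become polynomials on a nilpotent
group, which can be multiplied, and the question of which of them
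deform the immersion is governed by a recurrence with positive
coefficients. One argument covers all three families.

\subsection{Parametrization of Representations}
From now on $P=\FF P^n=U/K$, where $\FF$ is $\C$, $\HH$ or $\OO$ and
$n\geq2$, with $n=2$ if $\FF=\OO$. The group $U$ is $SU(n+1)$,
$Sp(n+1)$ or $F_4$ respectively. We put
\[
p=(n-1)\dim_\R\FF,\qquad q=\dim_\R\FF-1,\qquad Q=\tfrac p2+q\geq2 .
\]
We scale the metric $g_P$ so that its sectional curvatures fill
$[\frac14,1]$. The Laplacian $\Delta_P=\operatorname{div}
\operatorname{grad}$ then acts on $V_k$ by $-k(k+Q)$. The
complexification of $V_k$ is irreducible, and we denote it by $V_k$ as
well.

\medskip
\noindent{\bf $SU(n+1)$ Representations:} For partitions $\la$ and
$\mu$ of the same size, $[\la;\mu]$ is the irreducible representation
with highest weight
$(\la_1,\la_2,\dots,0,\dots,-\mu_2,-\mu_1)$. We have $V_k=[k;k]$.

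\medskip
\noindent{\bf $Sp(n+1)$ Representations:} For a partition $\la$ with at
most $n+1$ parts, $\ip{\la}$ is the irreducible representation with
highest weight $\la$. We have $V_k=\ip{k,k}$.

\medskip
\noindent{\bf $F_4$ Representations:} We write $\{m_1,m_2,m_3,m_4\}$
for the irreducible representation with highest weight
$\sum m_i\omega_i$ in the Bourbaki numbering, so that $\{1,0,0,0\}$ is
the adjoint representation. We have $V_k=\{0,0,0,k\}$.

\subsection{The do Carmo--Wallach Body}
Consider the $U$-equivariant map
\[
\Theta:S^2V_k\longrightarrow\Gamma(S^2T^*P),\qquad
\sum c_i\,f_i\ot f_i\longmapsto\sum c_i\,df_i\ot df_i ,
\]
and let $\cK_k$ be its kernel. We regard real elements of $S^2V_k$ as
symmetric endomorphisms of $V_k$.

\begin{thm}[\cite{dCW}, \cite{Wa}]\label{body}
Composing the standard immersion with $(I+C)^{1/2}$ gives a bijection
from the compact convex body
$\{C\in\cK_k\ \text{real}: I+C\geq0\}$ onto $\cM_k$. In particular
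$\dim\cM_k=\dim\cK_k$, and the standard immersion is rigid exactly when
$\cK_k=0$.
\end{thm}

\subsection{The Case of Spheres}
The same definitions apply to spheres. We recall the answer there for
comparison; it is not used below.

\begin{thm}[\cite{dCW}, \cite{To1}]
For $S^m$ with $m\geq3$, the $O(m+1)$-module $\cK_k$ is multiplicity
free. Its constituents have the two-row diagrams $(\la_1,\la_2)$ with
both parts even, $\la_2\geq4$ and $\la_1+\la_2\leq2k$. Thus rigidity
holds exactly for $k\leq3$.
\end{thm}

For a sphere $S^2V_k$ is itself multiplicity free, so each constituent
lies in $\cK_k$ or does not. For a projective space the multiplicities
grow with $k$, and one has to find the rank of $\Theta$ on each
isotypic component.

\section{Statement of the results}

The main theorem is a single formula, followed by the meaning of its
terms in each of the three families. A sum over an empty range is zero.

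\medskip
\noindent{\bf Main Theorem:} {\it For every $k\geq1$ we have
$S^2V_k\cong\cK_k\oplus\cI_k$, where the image $\cI_k$ of $\Theta$ is
\begin{equation}\label{main}
\cI_k\cong\bigoplus_{l=0}^{2k}V_l\ \oplus\bigoplus_{l=2}^{2k-2}V_l\
\oplus\bigoplus_{j=0}^{2k-2}W^1_j\
\oplus\bigoplus_{j=0}^{2k-4}\left(W^2_j\oplus W^3_j\oplus W^4_j\right)
\end{equation}
and the $W^r_j$ are listed in \S\S\ref{sC}--\ref{sO}. Consequently}
\[
\dim\cM_k=\binom{\dim V_k+1}{2}-\dim\cI_k .
\]

\subsection{Complex Projective Spaces:}\label{sC}
Here $W^4_j=0$, and
\begin{align*}
W^1_j&=[j+1,1;\,j+1,1]\quad\text{if }n\geq3,\qquad
W^1_j=0\quad\text{if }n=2,\\
W^2_j&=[j+2,2;\,j+4]\oplus[j+4;\,j+2,2],\\
W^3_j&=[j+2,1;\,j+3]\oplus[j+3;\,j+2,1].
\end{align*}

\subsection{Quaternionic Projective Spaces:}
Here
\begin{align*}
W^1_j&=\ip{j+1,j+1,1,1}\quad\text{if }n\geq3,\qquad
W^1_j=0\quad\text{if }n=2,\\
W^2_j&=\ip{j+4,j+2,2},\\
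W^3_j&=\ip{j+3,j+2,1}\oplus\ip{j+4,j+1,1},\\
W^4_j&=\ip{j+4,j}.
\end{align*}

\subsection{The Cayley Plane:}\label{sO}
Here $W^1_j=0$, and
\[
W^2_j=\{0,0,2,j\},\quad
W^3_j=\{0,0,1,j+1\}\oplus\{1,0,1,j\},\quad
W^4_j=\{2,0,0,j\}.
\]

\subsection{Consequences:}
Weyl's dimension formula now gives $\dim\cM_k$ in every case. For
example, for $\C P^2$ and $k\geq2$,
\[
\dim\cM_k=\binom{(k+1)^3+1}{2}-\left(24k^4+16k^3-30k^2-12k+10\right),
\]
which takes the values $0$, $0$, $1225$ at $k=2,3,4$.

\begin{cor}\label{rigid}
The standard immersion of $\FF P^n$ of level $k$ is rigid if and only
if one of the following holds:
\[
k=1;\qquad k=2\ \text{and}\ n=2;\qquad k=3\ \text{and}\ P=\C P^2 .
\]
The space $\cM_3$ has dimension $2464$ for $\HH P^2$ and $156026$ for
$\OO P^2$.
\end{cor}

The kernel $\cK_k$ also controls how the eigenvalue $\la=k(k+Q)$ can
split. Along a path of metrics $g_P+t\gamma$, the first order splitting
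is given by the quadratic form
\[
\mathsf q_\gamma(f)=\int_P\Big(-\gamma(\nabla f,\nabla f)
+\tfrac12(\tr\gamma)\big(|\nabla f|^2-\la f^2\big)\Big),\qquad f\in V_k .
\]
The \emph{strong Arnold hypothesis} \cite{CdV} asks that every real
quadratic form on $V_k$ arise in this way.

\begin{cor}\label{arnold}
The forms $\mathsf q_\gamma$ make up the annihilator of $\cK_k$. Hence
the strong Arnold hypothesis holds exactly in the rigid cases of
Corollary~\ref{rigid}.
\end{cor}

\subsection{Remarks:} The earlier work closest to ours, and the sources
of the ideas we borrow, are as follows.

\begin{enumerate}
\item[(a)] {\bf Spheres:} Besides \cite{To1}, the do Carmo--Wallach
conjecture has an algebraic proof by Weingart \cite{We}. Real
projective spaces correspond to the even levels of spheres. With these
cases, the Main Theorem completes the determination of $\dim\cM_k$ in
rank one. We do not treat higher rank.

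\item[(b)] {\bf Projective Spaces:} Rigidity at level $1$ is classical;
see \cite{Wa}. Urakawa \cite{Ur} used branching from $U$ to $K$ to find
constituents of $S^2V_k$ which cannot occur in $\Gamma(S^2T^*P)$ at
all. This gives non-rigidity for $\C P^n$ and $\HH P^2$ when $k\geq4$.
Toth's result in \cite{To2} rests on the linearization of products of
spherical functions, which accounts for the first sum in \eqref{main}.
To our knowledge the full decomposition, the dimension formula and the
list in Corollary~\ref{rigid} are new.

\item[(c)] {\bf Tensor Product Algebras:} Describing highest weight
vectors of tensor products by polynomials on a unipotent group is a
classical method; see \cite{Zh}. We build such vectors by
multiplication, as in the tensor product algebras described in
\cite[\S3.3]{HTW}.

\item[(d)] {\bf Positivity:} Hylleraas \cite{Hy} derived a three-term
recurrence from the differential equation of a product of Jacobi
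polynomials, and Gasper \cite{Ga} used it to prove positivity of
linearization coefficients. Our recurrence \eqref{rec} applies this
idea with operators as coefficients.
\end{enumerate}

\section{Duality and the Tensor Product Algebra}

\subsection{The Dual Symmetric Space}\label{dual}
Let $G/K$ be the noncompact dual of $P$. Both spaces are real forms of
the affine variety $G_\C/K_\C$, whose ring of regular functions is
$\bigoplus V_l$. A regular function or tensor field is determined by
its restriction to either real form. We may therefore regard $V_k$ as a
space of functions on $G/K$, and compute the kernel and image of
$\Theta$ there. On regular functions the Laplacian $\Delta$ of $G/K$
equals $-\Delta_P$. All function spaces below are complex.

Let $G=KAN$ be an Iwasawa decomposition and let $M$ be the centralizer
of $A$ in $K$. We use the following standard model (\cite{CDKR},
\cite{Da}). The group $N$ is $\fv\oplus\fz$, where $\fv=\FF^{n-1}$ and
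$\fz=\operatorname{Im}\FF$ are Euclidean spaces of dimensions $p$ and
$q$. Its product is
\[
(X,Z)(X',Z')=\big(X+X',\,Z+Z'+\tfrac12[X,X']\big),\qquad
\ip{[X,X'],Z}=\ip{J_ZX,X'} .
\]
The maps $J_Z$ are skew, $J_Z^2=-|Z|^2$, and each subspace
$\FF X=\R X+J_\fz X$ is stable under all of them. The space $G/K$ has
coordinates $(x,a)=(X,Z,a)\in N\times\R_{>0}$. The group $N$ acts by
left translation, $M$ acts by orthogonal automorphisms of $N$, and $A$
acts by the dilations
\[
\delta_t(X,Z,a)=(tX,t^2Z,t^2a).
\]
Accordingly, the \emph{degree} of a polynomial counts $X$ once and
counts $Z$ and $a$ twice. The usual degree in $(X,Z)$ will be called
the \emph{order}.

Put
\[
s=\tfrac14|X|^2,\qquad z=|Z|^2,\qquad \rho=s^2+z .
\]
For $\zeta\in\fz$ let $R_\zeta$ be the derivative along the vector
field $X\mapsto J_\zeta X$. Write $R_b$ and $Z_b$ for the operators and
coordinates attached to an orthonormal basis of $\fz$. With $\Delta_X$
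and $\Delta_Z$ the flat Laplacians, set
\[
L=\Delta_X+s\Delta_Z,\qquad D=\sum_bR_b\frac{\partial}{\partial Z_b},
\qquad\theta=a\frac{\partial}{\partial a}.
\]
Each $R_b$ commutes with $L$ and $\Delta_Z$, so $L$, $\Delta_Z$ and $D$
commute. The Laplacian of $G/K$ is
\begin{equation}\label{lap}
\Delta=\theta^2-Q\theta+a(L+D)+a^2\Delta_Z .
\end{equation}
The geodesic symmetry at $o=(0,0,1)$ carries the function $a^{-1}$ to
\[
\psi=\big((a+s)^2+z\big)/a .
\]

Let $\fh$ be the space of quadratic forms on $\fv$ killed by every
$R_b$. We define four $M$-modules of polynomials of order two:
\begin{itemize}
\item[$\si_1$:] the trace-free forms in $\fh$;
\item[$\si_2$:] the orthogonal complement of $\fh$ in the quadratic
forms on $\fv$;
\item[$\si_3$:] the bilinear forms in $X$ and $Z$;
\item[$\si_4$:] the trace-free quadratic forms on $\fz$.
\end{itemize}
Their elements are harmonic in $X$ and in $Z$. The $R_b$ are
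skew-adjoint on quadratic forms, so they preserve $\si_2$. Table I
identifies the $\si_r$; here $S^r$ is the $(r+1)$-dimensional
representation of $Sp(1)$, and representations of $Spin(7)$ are given
by Dynkin labels. None of the $\si_r$ has a nonzero $M$-fixed vector.

\medskip
\begin{center}{\bf Table I: The Modules $\si_r$}\end{center}
\smallskip
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
 & $\C$ & $\HH$ & $\OO$\\ \hline
$M$ acts as & $U(n-1)$ & $Sp(1)\times Sp(n-1)$ & $Spin(7)$\\ \hline
$\si_1$ & $\mathfrak{sl}_{n-1}$ & $S^0\ot\wedge^2_0\C^{2n-2}$ & $0$\\ \hline
$\si_2$ & $S^2\C^{n-1}\oplus\text{dual}$ & $S^2\ot S^2\C^{2n-2}$ & $(0,0,2)$\\ \hline
$\si_3$ & $\C^{n-1}\oplus\text{dual}$ & $(S^1\oplus S^3)\ot\C^{2n-2}$ & $(0,0,1)\oplus(1,0,1)$\\ \hline
$\si_4$ & $0$ & $S^4\ot\C$ & $(2,0,0)$\\ \hline
\end{tabular}
\end{center}
\medskip

A function $f$ has \emph{weight} $\nu$ if
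$f\circ\delta_t=t^{-\nu}f$. We use the same normalization of
$A$-weights in every $G$-module. If $W$ is irreducible and finite
dimensional, then $W^N$ is the irreducible $MA$-module with the same
highest weight. Explicitly:
\begin{itemize}
\item for $SU(n+1)$, a highest weight $(\la_1,\dots,\la_{n+1})$ of sum
zero gives $\nu=\la_1-\la_{n+1}$ and the $M$-type
$(\la_2,\dots,\la_n)$;
\item for $Sp(n+1)$, $\ip\la$ gives $\nu=\la_1+\la_2$ and the $M$-type
$S^{\la_1-\la_2}\ot\ip{\la_3,\la_4,\dots}$;
\item for $F_4$, $\{m_1,\dots,m_4\}$ gives $\nu=2m_1+4m_2+3m_3+2m_4$
and the $M$-type $(m_1,m_2,m_3)$.
\end{itemize}
Thus $V_l^N$ is the trivial $M$-module in weight $2l$. Comparing
Table I with \S2, we find
\begin{equation}\label{WN}
(W^r_j)^N\cong\si_r\ \text{ in weight }\ \nu_r+2j,\qquad
(\nu_1,\nu_2,\nu_3,\nu_4)=(2,6,5,4).
\end{equation}
A finite dimensional $G$-module is determined by the $MA$-module of its
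$N$-invariants. Our task is therefore to compute $\cI_k^N$.

\subsection{Boundary Values}
Since $N$ acts unipotently on $V_k$, the elements of $V_k$ are
polynomial in $(X,Z)$. By \eqref{lap}, an $N$-fixed weight vector in
$V_k$ is a multiple of $a^{-k}$ or of $a^{k+Q}$. The second is
impossible, because the geodesic symmetry preserves $V_k$ and
$\psi^{-k-Q}$ is not polynomial in $(X,Z)$. Hence $V_k^N=\C a^{-k}$.
Moreover $\psi^k$ is a lowest weight vector, so its $N$-translates span
$V_k$.

It follows that $a^kf$ is a polynomial in $(X,Z,a)$ for every
$f\in V_k$. We define the \emph{boundary value} of $f$ to be
$(a^kf)|_{a=0}$. This map commutes with $MN$. It is injective, since it
is injective on $V_k^N$. Its image is
\[
\cB_k=\text{the span of the left translates of }\rho^k .
\]
This space is graded by degree, and its elements have degree at most
$4k$.

\begin{prop}\label{Bk}
We have $\cB_k\cB_l\subset\cB_{k+l}$. The space $\cB_1$ is spanned by
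the constants, the linear forms in $X$ and in $Z$, the space $\fh$, the
coordinates of $sX-J_ZX$, and $\rho$.
\end{prop}

\begin{proof}
The space $V_kV_l$ is a sum of eigenspaces $V_j$. Multiplication by
$a^{k+l}$ turns its elements into polynomials, so only $j\leq k+l$
occur. Setting $a=0$ then kills the terms with $j<k+l$. This proves the
first claim.

For the second, expand
\[
\rho\big((Y,W)(X,Z)\big)=\big(s+\tfrac12\ip{Y,X}+\tfrac14|Y|^2\big)^2
+\big|Z+\tfrac12[Y,X]+W\big|^2
\]
by degree in $(X,Z)$. Degrees $0$ and $1$ give the constants and the
linear forms in $X$. Degree $3$ gives $\ip{Y,sX-J_ZX}$, and degree $4$
gives $\rho$. Degree $2$ gives
\[
\tfrac14h_Y+\tfrac12|Y|^2s+2\ip{W,Z},\qquad\text{where}\quad
h_Y(X)=\ip{Y,X}^2+|[Y,X]|^2 .
\]
Taking $Y=0$ yields the linear forms in $Z$. Summing over an
orthonormal basis of vectors $Y$ yields $s$, and hence every $h_Y$.

For $|Y|=1$, the matrix of $h_Y$ is the orthogonal projection onto
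$\FF Y$, so $h_Y\in\fh$. Conversely, the eigenspaces of a real form in
$\fh$ are stable under all $J_Z$, so they are orthogonal sums of
subspaces $\FF Y$. Thus the $h_Y$ span $\fh$.
\end{proof}

\subsection{Highest Weight Vectors in $S^2V_k$}
Call a polynomial $F$ on $N$ \emph{even} if $F(-X,-Z)=F(X,Z)$, that is,
$F(x^{-1})=F(x)$. Let $\cE_k^m$ be the space of even elements of
$\cB_k$ which are homogeneous of degree $m$.

Taking boundary values in both variables identifies $(S^2V_k)^N$ with
the symmetric $N$-invariant elements of $\cB_k\ot\cB_k$. Such an
element has the form $F(x'^{-1}x)$ with $F\in\cB_k$ even. Conversely,
for such an $F$ the function $F(x'^{-1}x)=F(x^{-1}x')$ lies in $\cB_k$
in each variable separately. We obtain an isomorphism of $M$-modules
\begin{equation}\label{hw}
\cE_k^m\ \cong\ \text{the part of }(S^2V_k)^N\text{ of weight }4k-m,
\qquad F\mapsto C_F .
\end{equation}
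By Proposition~\ref{Bk}, highest weight vectors can now be built as
products. The same proposition gives $\si_1\subset\cB_1$ and
$\si_2,\si_3,\si_4\subset\cB_2$.

\subsection{Jets along the Diagonal}
Fix $F\in\cE^m_k$ and put $\ka=2k+Q$. As a function of two points,
\[
C_F\big((x,a),(x',a')\big)=(aa')^{-k}\,c(x'^{-1}x,a,a').
\]
Here $c$ is a homogeneous polynomial of degree $m\leq4k$, with
$c(x,0,0)=F(x)$ and $c(x,a,a')=c(x^{-1},a',a)$. Inversion in $N$
commutes with $L$ and $\Delta_Z$ and reverses the sign of $D$. Write
$E=aL+a^2\Delta_Z$, and let $\theta'$ and $E'$ be the analogues of
$\theta$ and $E$ for $a'$. By \eqref{lap}, the two eigenvalue equations
become
\[
\theta^2c=\ka\theta c-(E+aD)c,\qquad
\theta'^2c=\ka\theta'c-(E'-a'D)c .
\]

Let $u$, $w$ and $y$ be the restrictions of $c$, $(\theta-\theta')c$
and $\theta\theta'c$ to $a'=a$. Under this restriction
$\theta+\theta'$ becomes $\theta$, and we get
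\begin{align}
\theta^2u&=\ka\theta u-2Eu+2y,\label{e1}\\
\theta w&=\ka w-2aDu,\label{e2}\\
\theta y&=2\ka y-E\theta u+aDw.\label{e3}
\end{align}
Write $u=\sum_{i=0}^{2k}a^iu_i$, and similarly for $w$ and $y$. Then
$u_0=F$, and $u_i$ is even and homogeneous of degree $m-2i$. Put
$u_{-1}=0$. For $1\leq i\leq2k$ the three equations say
\begin{align*}
i(\ka-i)u_i&=2(Lu_{i-1}+\Delta_Zu_{i-2}-y_i),\\
(\ka-i)w_i&=2Du_{i-1},\\
(2\ka-i)y_i&=(i-1)Lu_{i-1}+(i-2)\Delta_Zu_{i-2}-Dw_{i-1},
\end{align*}
and $w_0=0$. Eliminating $w$ and $y$, with $e_i=\ka-i+1$, gives
\begin{equation}\label{rec}
\tfrac12\,i(\ka-i)(2\ka-i)\,u_i=(2e_i-1)\,Lu_{i-1}
+\frac{2}{e_i}\big(e_i^2\Delta_Z+D^2\big)u_{i-2}.
\end{equation}
In this range $\ka-i\geq Q$, so \eqref{rec} determines $u$ from $F$.
Also $e_i\geq Q+1\geq3$.

Let $\jet(F)$ be the sum of the terms of order at most $2$ in $u(x,1)$.
This defines an $M$-equivariant map
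\[
\jet:\cE^m_k\longrightarrow\cR\oplus\si_1\oplus\si_2\oplus\si_3\oplus\si_4,
\qquad \cR=\C1\oplus\C s\oplus\C z .
\]

\begin{prop}\label{jet}
We have $\Theta(C_F)=0$ if and only if $\jet(F)=0$. Hence the part of
$\cI_k^N$ of weight $4k-m$ is isomorphic to $\jet(\cE_k^m)$.
\end{prop}

\begin{proof}
For $C\in S^2V_k$, the tensor $\Theta(C)$ is the mixed second
derivative of the kernel $C$ on the diagonal. Let $\chi$ be the
restriction of $C$ to the diagonal, and let $\la=k(k+Q)$. On $P$ we
have
\begin{equation}\label{chi}
2\operatorname{div}\Theta(C)=-\la\,d\chi+d\tr\Theta(C),\qquad
\Delta_P\chi=-2\la\chi+2\tr\Theta(C).
\end{equation}
If $\Theta(C)=0$, the first identity makes $\chi$ constant, and the
second makes it zero. By symmetry, the first derivatives of $C$ then
vanish on the diagonal. Differentiating once more along the diagonal,
we see that the second derivative in the first point equals
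$-\Theta(C)=0$. Since $u(x,1)=C_F((x,1),o)$, this proves one direction.

Conversely, suppose $\jet(F)=0$. The $u_i$ have distinct degrees, so
none of them has a term of order at most $2$. By \eqref{e1}, $y$
vanishes at $x=0$. Since $D$ lowers the order by one, \eqref{e2} shows
that $w$ has no term of order at most $1$. So at $x=0$, $a=a'=1$ the
following all vanish: the derivatives of $c$ in $x$ up to the second,
the derivatives of $\theta c$ and $\theta'c$ in $x$ up to the first,
and $\theta\theta'c$. Hence $\Theta(C_F)$ vanishes at $o$. It is an
eigenvector of the transitive group $NA$, so it vanishes everywhere.

The last statement follows from \eqref{hw}, because passing to
$N$-invariants is exact on finite dimensional $G$-modules.
\end{proof}

\section{Proofs}

\subsection{Proofs of the Lower Bounds}
Call a polynomial in $s$ and $z$ \emph{positive} if it is nonzero and
has non-negative coefficients. Note that $\rho$ is positive. For
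$0\leq i\leq2l$ the space $\cB_l$ contains a positive homogeneous
polynomial of degree $2i$, namely
\begin{equation}\label{g}
s^i\quad(i\leq l),\qquad\qquad\rho^{\,i-l}s^{2l-i}\quad(i\geq l).
\end{equation}

\begin{prop}\label{pos}
Let $g$ be positive and homogeneous of degree $2i$.
\begin{enumerate}
\item[(a)] If $g\in\cB_k$, then $\jet(g)$ lies in $\cR$ and has a
positive constant term.
\item[(b)] If $g\si_r\subset\cB_k$, then $h\mapsto\jet(gh)$ is a
bijection of $\si_r$ onto itself.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Omega=4\Delta_Z+D^2$, so that
$e_t^2\Delta_Z+D^2=(e_t^2-4)\Delta_Z+\Omega$. Since $e_t\geq3$, the
recurrence \eqref{rec} gives $u_t=T_tF$ for $t\leq 2k$, where $T_t$ is
a combination with non-negative coefficients of the operators
\begin{equation}\label{mon}
\Omega^\gamma\Delta_Z^\beta L^\alpha,\qquad\alpha+2\beta+2\gamma=t .
\end{equation}
The coefficient of $L^t$ is strictly positive.

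Let $h$ be $1$ or an element of some $\si_r$, of order $r_1$ in $X$ and
$r_2$ in $Z$. For any polynomial $f(s,z)$,
\begin{align*}
\Delta_X(fh)&=\big(sf_{ss}+(\tfrac p2+r_1)f_s\big)h,\\
\Delta_Z(fh)&=\big(4zf_{zz}+(2q+4r_2)f_z\big)h .
\end{align*}
So $L$ and $\Delta_Z$ act on the factor $f$ and keep its coefficients
non-negative. Moreover $L$ sends a non-constant positive $f$ to a
positive one. In particular $L^i(gh)$ is a strictly positive multiple
of $h$.

If $h=1$, $h\in\si_1$ or $h\in\si_4$, then $D(fh)=0$, and $\Omega$ acts
as $4\Delta_Z$. If $h\in\si_3$, then $\Omega$ acts as $3\Delta_Z$,
because $R_bR_c+R_cR_b=-2\delta_{bc}$ on linear forms in $X$. In all
these cases $u_t$ is $h$ times a homogeneous polynomial in $s,z$ of
degree $2(i-t)$ with non-negative coefficients, and $u_i$ is a strictly
positive multiple of $h$. This proves (a), and (b) for $r\neq2$.

Now let $h\in\si_2$. The space $\si_2\cdot\C[s,Z]$ is stable under $L$,
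$\Delta_Z$ and $D$. Hence $u_t=0$ for $t>i$, the terms of $u_t$ have
order greater than $2$ for $t<i$, and $\jet(gh)=u_i\in\si_2$. It
suffices to show that each operator \eqref{mon} with $t=i$, applied to
$gh$, gives a positive semidefinite operator on $\si_2$.

We have $\Delta_Z^\beta L^\alpha(gh)=g'h$, where $g'$ has degree
$4\gamma$ and non-negative coefficients, and does not depend on $h$.
The operator $\Omega^\gamma$ differentiates $2\gamma$ times in $Z$, so
only the term in $z^\gamma$ of $g'$ contributes. For a form $\pi$ of
order $2\gamma$ on $\fz$, the number $\pi(\partial_Z)z^\gamma$ is a
fixed positive multiple of the mean of $\pi$ over the unit sphere.
Indeed, both are $O(q)$-invariant functionals of $\pi$, and both are
positive on $z^\gamma$. Therefore
\[
\Omega^\gamma(z^\gamma h)=c_\gamma\int_{|\zeta|=1}(4+R_\zeta^2)^\gamma h\;d\zeta,
\qquad c_\gamma>0 .
\]
On quadratic forms, $R_\zeta$ is skew-adjoint with eigenvalues $0$ and
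$\pm2\sqrt{-1}$. So $4+R_\zeta^2$ is positive semidefinite, as
required.
\end{proof}

\begin{prop}\label{twice}
For $2\leq l\leq2k-2$, the module $V_l$ occurs at least twice in
$\cI_k$.
\end{prop}

\begin{proof}
Suppose first that $l\geq k$, and put $i=2k-l$, so that $2\leq i\leq k$.
Both $s^i$ and $s^{i-2}z$ lie in $\cE_k^{2i}$, and their jets lie in
$\cR$. The jet of $s^i$ is nonzero and does not involve $z$. The jet of
$s^{i-2}z$ does involve $z$: the polynomial $L^{i-2}(s^{i-2}z)$
contains $z$ with a positive coefficient, and the other terms of
$T_{i-2}$ contribute non-negatively. So the two jets are independent,
and Proposition~\ref{jet} applies.

Now suppose that $l\leq k$. We work in the dual of $\cI_k$. Integration
over $P$ is a $G$-invariant functional $\int$ on regular functions, and
$\Delta$ is symmetric for it. The function $a^{-1}$ is regular, and the
$\partial/\partial Z_b$ are Killing fields. Define symmetric bilinear
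forms on $V_k$ by
\[
B_1(f,f')=\int a^{-l}ff',\qquad
B_2(f,f')=\sum_b\int a^{2-l}\,
\frac{\partial f}{\partial Z_b}\frac{\partial f'}{\partial Z_b}.
\]
As functionals on $S^2V_k$, both vanish on $\cK_k$; for $B_1$ this
follows from \eqref{chi}. Both are fixed by $MN$ and have weight $2l$.
Since $V_l$ is self-dual, it is enough to prove that they are
independent.

For $0\leq j\leq k$ let $f_j\in V_k$ have boundary value $s^j$. It does
not depend on $Z$, because $\partial f_j/\partial Z_b\in V_k$ has
boundary value zero. We claim that
\begin{equation}\label{Ij}
I_j=\int a^{-j}f_j\,\psi^k\neq0 .
\end{equation}
Granting this, $B_1(f_l,\psi^k)=I_l\neq0$ and $B_2(f_l,\psi^k)=0$. If
$f\in V_k$ has boundary value $s^{l-2}z$, then
$\Delta_Zf=2qf_{l-2}$. Integrating by parts gives
$B_2(f,\psi^k)=-2qI_{l-2}\neq0$. So $B_1$ and $B_2$ are independent.

To prove \eqref{Ij}, put $\tau=s/a$. By homogeneity and \eqref{lap},
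\[
f_j=\gamma_0\,a^{j-k}\sum_{r=0}^j
\frac{(-j)_r(\ka-j)_r}{r!\,(p/2)_r}(-\tau)^r,\qquad\gamma_0\neq0,
\]
where $(\,\cdot\,)_r$ is the rising factorial. The case $j=k=1$ shows
that $\tau$ is regular. Put $\mu_r=\int a^{-k}\tau^r\psi^k$. Then
$\mu_0\neq0$, since otherwise $a^{-k}$ would be orthogonal to all
$N$-translates of $\psi^k$, and so to $V_k$. Again by \eqref{lap},
\[
\big(\Delta-k(k+Q)\big)(a^{-k}\tau^r)
=r(\ka+r)a^{-k}\tau^r+r\big(r-1+\tfrac p2\big)a^{-k}\tau^{r-1}.
\]
The left side is orthogonal to $\psi^k$. Hence
$\mu_r=(-1)^r\mu_0\,(p/2)_r/(\ka+1)_r$, and the Chu--Vandermonde
identity gives
\[
I_j=\gamma_0\mu_0\sum_{r=0}^j\frac{(-j)_r(\ka-j)_r}{r!\,(\ka+1)_r}
=\gamma_0\mu_0\,\frac{(j+1)_j}{(\ka+1)_j}\neq0 .\qedhere
\]
\end{proof}

\subsection{Proofs of the Upper Bounds}
We need to know the highest weight vectors of small weight.

\begin{prop}\label{small}
For $k\geq1$ we have
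\[
\cE_k^{4k}=\C\rho^k,\qquad\cE_k^{4k-2}=\rho^{k-1}\fh,\qquad
\cE_k^{4k-1}=\cE_k^{4k-3}=0 .
\]
Every element of $\cE_k^{4k-4}$ is killed by all the $R_b$.
\end{prop}

\begin{proof}
Call an affine map $\ell:\C\to\fv_\C\oplus\fz_\C$ a \emph{null line} if
every element of $\cB_1$ pulls back to an affine function of the
parameter $t$. Left translates of null lines are null lines. Let
$\cA_l$ be the space of polynomials whose pull-back to every null line
has degree at most $l$ in $t$. Clearly $\cB_l\subset\cA_l$.

\smallskip
\noindent\emph{Step 1. If $\rho F\in\cA_l$ with $l\geq1$, then
$F\in\cA_{l-1}$.}
Let $\ell$ be a non-constant null line. The space $\cB_1$ contains the
coordinates and is spanned by translates of $\rho$. So $\rho$ is
non-constant on a generic translate of $\ell$. On such a translate $F$
has degree at most $l-1$ in $t$. By continuity the same holds on
$\ell$.

\smallskip
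\noindent\emph{Step 2. If $F\in\cA_l$ is even and homogeneous of degree
$m>2l$, then $\rho$ divides $F$.}
Take a unit vector $\zeta\in\fz$ and any $X\in\fv_\C$. Write
$X=X^++X^-$ with $J_\zeta X^\pm=\pm\sqrt{-1}\,X^\pm$, and put
$Z=-\sqrt{-1}\,s(X)\zeta$. We claim that
\[
t\longmapsto(tX^++X^-,\,tZ)
\]
is a null line. A form in $\fh$ is invariant under the rotations
generated by $J_\zeta$. So it vanishes at $X^\pm$, and is a multiple of
$t$ along the line. In particular $s$ pulls back to $t\,s(X)$. Then
$\rho$ pulls back to $0$, and $sX-J_ZX$ pulls back to $2t\,s(X)X^-$.
The claim follows from Proposition~\ref{Bk}. Applying it to $-\zeta$
and $-X$, we see that $t\mapsto(-X^+-tX^-,\,-tZ)$ is a null line too.

Consider the Laurent polynomial $\Phi(t)=F(tX^++t^{-1}X^-,Z)$. Since
$F$ is homogeneous and even,
\[
t^m\Phi(t)=F(t^2X^++X^-,\,t^2Z),\qquad
t^m\Phi(t^{-1})=F(-X^+-t^2X^-,\,-t^2Z).
\]
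Both have degree at most $2l$ in $t$. Therefore
\begin{equation}\label{exp}
\text{every exponent }e\text{ occurring in }\Phi\text{ satisfies }
|e|\leq2l-m .
\end{equation}
If $m>2l$ this forces $\Phi=0$, so $F(X,Z)=0$. As $X$ and $\zeta$ vary,
the points $(X,Z)$ are Zariski dense in the hypersurface $\rho=0$.
Since $\rho$ is square-free, it divides $F$.

\smallskip
\noindent\emph{Step 3.} Let $0\neq F\in\cE_k^{4k-\nu}$. By repeated use
of Steps 1 and 2, $F=\rho^{k-l}F'$, where $F'\in\cA_l$ is even and
homogeneous of degree $4l-\nu$, and $0\leq4l-\nu\leq2l$.

For $\nu=0$ we get $l=0$, and $F'$ is constant. For $\nu=1$ there is no
such $l$. For $\nu=3$ we get $l=1$ and $F'$ of degree $1$, which cannot
be even. For $\nu=2$ we get $l=1$ and $F'=h(X)$ with $h$ quadratic. For
$\nu=4$, either $F'$ is constant, or $l=2$ and $F'=h(X)+h'(Z)$ with $h$
quartic and $h'$ quadratic.

In the two cases involving $h$, the degree of $F'$ is $2l$. By
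\eqref{exp}, $h(tX^++t^{-1}X^-)$ does not depend on $t$. This says that
$R_\zeta h=0$ for all $\zeta$. As $R_\zeta\rho=0$, the assertions
follow; the reverse inclusions come from Proposition~\ref{Bk}.
\end{proof}

\subsection{Proof of the Main Theorem}
For $0\leq\nu\leq4k$ put $m=4k-\nu$ and $Y_\nu=\jet(\cE_k^m)$. By
\eqref{WN} and Proposition~\ref{jet}, we must prove two things.

\begin{enumerate}
\item[(i)] $Y_\nu$ is the direct sum of $Y_\nu\cap\cR$ and of those
$\si_r$ for which $\nu$ is in the following list:
\[
\begin{array}{llll}
\si_1:&2,4,\dots,4k-2;\qquad&\si_2:&6,8,\dots,4k-2;\\
\si_3:&5,7,\dots,4k-3;\qquad&\si_4:&4,6,\dots,4k-4.
\end{array}
\]
\item[(ii)] $Y_\nu\cap\cR$ is zero for odd $\nu$. For $\nu=2l$ it has
dimension $2$ if $2\leq l\leq2k-2$, and dimension $1$ otherwise.
\end{enumerate}

Take $g$ from \eqref{g}, with $g\in\cB_{k-1}$ for $r=1$ and
$g\in\cB_{k-2}$ for $r=2,3,4$. Proposition~\ref{pos}(b) shows that
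$\si_r\subset Y_\nu$ for every $\nu$ in the list.

For the other values of $\nu$ we check that $Y_\nu$ has zero projection
to $\si_r$. The elements of $\si_1,\si_2,\si_3,\si_4$ have degrees
$2,2,3,4$, while the terms of $u(x,1)$ have degrees $m,m-2,\dots$. This
accounts for the parities and the upper limits in the list.
Proposition~\ref{small} accounts for the lower limits. It gives
$Y_1=Y_3=0$. Together with Proposition~\ref{pos}, it shows that $Y_0$
is a line in $\cR$, and that $Y_2$ is the sum of $\si_1$ and a line in
$\cR$. For $\nu=4$, all the $R_b$ kill $F$, and so by \eqref{rec} they
kill every $u_i$. Hence $Y_4$ has zero projection to $\si_2$. This
proves (i).

In (ii), the odd case is a matter of parity, and $l=0,1$ have just been
treated. The lower bounds come from Propositions~\ref{pos}(a)
and~\ref{twice}, since the $\si_r$ have no $M$-fixed vectors. For the
upper bounds let $m=2i$. If $i=0$, the jet is a constant. If $i\geq1$,
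evaluating \eqref{rec} at the origin gives
\[
\tfrac12\,i(\ka-i)(2\ka-i)\,u_i(0)
=(2e_i-1)\,\Delta_Xu_{i-1}(0)+2e_i\,\Delta_Zu_{i-2}(0).
\]
So the constant term of $\jet(F)$ is determined by the coefficients of
$s$ and $z$, and $\dim(Y_\nu\cap\cR)\leq2$. When $i=1$ the monomial $z$
cannot occur, and the dimension is at most $1$. This proves (ii), and
hence \eqref{main}. The formula for $\dim\cM_k$ follows from
Theorem~\ref{body}.\qed

\subsection{Proofs of the Corollaries}

\subsubsection{Corollary~\ref{rigid}}
For $k=1$, the even part of $\cB_1$ is
$\C\oplus\C s\oplus\si_1\oplus\C\rho$. Thus
$S^2V_1\cong V_0\oplus V_1\oplus V_2\oplus W^1_0\cong\cI_1$, and
$\cK_1=0$.

Let $n\geq3$ and $k\geq2$. With $X=(X_1,\dots,X_{n-1})\in\FF^{n-1}$,
put
\[
h=|X_1|^2-|X_2|^2+2\sqrt{-1}\,\ip{X_1,X_2}\in\si_1 .
\]
The matrix of $h$ has square zero, so $h^2$ is harmonic. Thus
$F=h^2\in\cE_k^4$ is killed by $L$, $\Delta_Z$ and $D$. By \eqref{rec}
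we have $u=F$, so $\jet(F)=0$ and $\cK_k\neq0$.

Let $k\geq4$. The jets of $s^4,\,s^2z,\,z^2\in\cE_k^8$ lie in a space
of dimension at most $2$, by (ii) above. So again $\cK_k\neq0$.

The three planes at levels $2$ and $3$ remain. For them $W^1_j=0$, and
Weyl's dimension formula gives Table II.

\medskip
\begin{center}{\bf Table II: Dimensions for the Projective Planes}\end{center}
\smallskip
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
 & $\C P^2$ & $\HH P^2$ & $\OO P^2$\\ \hline
$V_0,\dots,V_3$ & $1,\,8,\,27,\,64$ & $1,\,14,\,90,\,385$ & $1,\,26,\,324,\,2652$\\ \hline
$V_4,V_5,V_6$ & $125,\,216,\,343$ & $1274,\,3528,\,8568$ & $16302,\,81081,\,342056$\\ \hline
$W^2_0,W^2_1,W^2_2$ & $56,\,160,\,324$ & $1078,\,5720,\,19683$ & $19448,\,205751,\,1341522$\\ \hline
$W^3_0$ & $35+35$ & $512+525$ & $4096+8424$\\ \hline
$W^3_1$ & $81+81$ & $2205+3072$ & $34749+106496$\\ \hline
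$W^3_2$ & $154+154$ & $7168+11319$ & $212992+787644$\\ \hline
$W^4_0,W^4_1,W^4_2$ & $0,\,0,\,0$ & $126,\,924,\,3900$ & $1053,\,17901,\,160056$\\ \hline\hline
$\cI_2$ & $378$ & $4095$ & $52650$\\ \hline
$S^2V_2$ & $378$ & $4095$ & $52650$\\ \hline
$\cI_3$ & $2080$ & $71841$ & $3361852$\\ \hline
$S^2V_3$ & $2080$ & $74305$ & $3517878$\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent The last four rows show that $\cK_2=0$ for all three planes,
and that $\cK_3$ has dimension $0$, $2464$ and $156026$
respectively.\qed

\subsubsection{Corollary~\ref{arnold}}
Let $C\in S^2V_k$ be real, and let $\chi$ be its restriction to the
diagonal of $P$. Then $C$ is annihilated by every $\mathsf q_\gamma$ if
and only if
\[
\Theta(C)=\tfrac12\big(\tr\Theta(C)-\la\chi\big)g_P .
\]
If $\Theta(C)=0$, then $\chi=0$ by \eqref{chi}, and the equation holds.
Conversely, suppose that it holds, and put $\delta=\dim P\geq4$. Taking
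traces gives $\tr\Theta(C)=\delta\la\chi/(\delta-2)$. By \eqref{chi},
\[
\Delta_P\chi=\frac{4\la}{\delta-2}\,\chi .
\]
Since $\Delta_P$ has no positive eigenvalue, $\chi=0$. It follows that
$\tr\Theta(C)=0$, and hence $\Theta(C)=0$.\qed

\end{document}
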